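\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\LA}{\mathbf{L}}
\newcommand{\LS}{\mathbb{L}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\assign}{\coloneqq}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\equalizer}[2]{\llbracket #1 = #2 \rrbracket}
\newcommand{\differ}[2]{\llbracket #1 \neq #2 \rrbracket}
\newcommand{\Comp}{\mathop{\mathsf{Comp}}}
\newcommand{\CComp}{\mathop{\mathsf{CComp}}}
\newcommand{\Spec}{\mathop{\mathsf{Spec}}}
\DeclareMathOperator{\Cont}{Cont}
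\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\emptyset}{\varnothing}

\newenvironment{enumerateroman}{\begin{enumerate}[label = \textup{(\roman*)}]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Near unanimity duality over an arbitrary dualizing algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra is finitely valued over an algebra $\LA$ if it can be represented by $\LA$-valued functions of finite range. Abbadini and P\v{r}enosil developed a near unanimity duality for such algebras, with $\LA$ possibly infinite, assuming that the only homomorphisms between subalgebras of $\LA$ are inclusions. We prove a duality which assumes nothing about $\LA$ except the near unanimity term: finitely valued algebras are dually equivalent to the compactly generated closed substructures of powers of a discrete alter ego of $\LA$. The alter ego has partial operations of arity at most $|L|$, and this bound is optimal in every infinite cardinality. We also determine which algebras $\LA$ admit such a duality in the presence of congruence distributivity. A locally finite algebra does so if and only if each of its finite subalgebras has a near unanimity term. In general, the answer is a near unanimity condition indexed by hypergraphs of large chromatic number.
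\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dualities of Stone~\cite{Stone} and Priestley~\cite{Priestley} both recover an algebra from the space of its homomorphisms into a two-element algebra. The theory of natural dualities~\cite{ClarkDavey} does the same with an arbitrary finite algebra $\LA$. The set $L$ is given the discrete topology together with some relations and partial operations, forming an \emph{alter ego} $\LS$ of $\LA$, and the dual spaces are sought among the closed substructures of powers of $\LS$.

For finite algebras in congruence distributive varieties, three theorems give a complete picture. Davey and Werner~\cite{DaveyWerner} proved that if $\LA$ has a $(k+1)$-ary near unanimity term, then $k$-ary relations suffice to recover each algebra in $\mathbb{ISP}(\LA)$ from its dual. Clark and Davey~\cite[Section~3.3]{ClarkDavey} showed that after adding enough partial operations, every closed substructure of a power is the dual of some algebra. Finally, Davey, Heindorf and McKenzie~\cite{DHM} proved that there is no duality without a near unanimity term.

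Abbadini and P\v{r}enosil~\cite{AP} proposed a way of passing to infinite $\LA$, modelled on the dualities for MV-algebras of Cignoli, Dubuc and Mundici~\cite{CDuM} and of Cignoli and Marra~\cite{CignoliMarra}. They keep the discrete topology on $L$ and consider the \emph{finitely valued} $\LA$-algebras, those isomorphic to an algebra of $\LA$-valued functions of finite range. Their CD Duality Theorem and NU Duality Theorem assume that $\LA$ is nontrivial, has no empty subalgebra, and has no partial endomorphisms except inclusions. The last condition is severe. It excludes the four-element De Morgan algebra, the standard G\"odel and product chains, the lattice-ordered group of reals, and every nontrivial lattice. The problem of formulating the duality without it is left open in~\cite{AP}.

In this paper we solve that problem, and we extend all three classical theorems to algebras $\LA$ of arbitrary cardinality. Two difficulties arise which occur neither for finite $\LA$ nor in the motivating examples of~\cite{AP}. The space of homomorphisms from a finitely valued algebra into $\LA$ need not be compact. Moreover, a homomorphism from an algebra of functions into $\LA$ may depend on the values of those functions at infinitely many points. We meet the first difficulty by asking only for a compact subset which determines the whole space, and the second by bounding the number of points involved.

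Our first result is a general CD Duality Theorem (Theorem~\ref{thm: cd}). Its only hypothesis is that finitely valued $\LA$-algebras are congruence distributive relative to some prevariety containing $\LA$. The dual objects are the $\LA$-spaces of~\cite{AP}, with compactness weakened to the existence of a compact boundary and with a closure condition added.

Our main result is the general NU Duality Theorem (Theorem~\ref{thm: nu}). Let $\LA$ be \emph{any} non-empty algebra with a $(k+1)$-ary near unanimity term. Let $\LS$ carry the algebraic relations of arity at most $k$ and the algebraic partial operations of arity at most $|L|$. Then
\begin{gather*}
\text{finitely valued $\LA$-algebras} \\ \cong^{\mathrm{op}} \\ \text{compactly generated closed substructures of powers of $\LS$.}
\end{gather*}
If the nontrivial subalgebras of $\LA$ are finitely subdirectly irreducible, as they are for the G\"odel and product chains and for the reals, then partial operations of arity at most one suffice. The dual category can also be presented by means of the $k$-ary constrained spaces of~\cite{AP} (Corollary~\ref{cor: constrained}).

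One would like finitary partial operations to be enough in all cases, but this is false. For every infinite cardinal $\kappa$ we construct an algebra of cardinality $\kappa$ with a majority term for which no alter ego with operations of arity below $\kappa$ yields a full duality (Theorem~\ref{thm: arity}). Nor can the restriction to finitely valued algebras be dropped: no discrete alter ego of the standard MV-chain, whatever its arities, recovers all semisimple MV-algebras (Theorem~\ref{thm: mv}).

Our third result is a converse (Theorem~\ref{thm: converse}). An infinite algebra can have a duality without having a near unanimity term, so the theorem of Davey, Heindorf and McKenzie does not carry over verbatim. Suppose that finitely valued $\LA$-algebras are congruence distributive, or merely relatively congruence join semidistributive. We prove that some alter ego yields a duality if and only if some alter ego yields a full duality, if and only if $\LA$ has what we call \emph{chromatic} near unanimity terms. For locally finite $\LA$ this means that each finite subset of $L$ carries a near unanimity term. For general $\LA$ that simpler condition is necessary but not sufficient (Example~\ref{ex: not chromatic}). We also characterize dualizability by a finitary alter ego, though only when homomorphisms into $\LA$ depend on finitely many points (Theorem~\ref{thm: finitary}).

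A correction to~\cite{AP} is needed along the way. The CD Duality Theorem is stated there for an arbitrary prevariety containing $\LA$, and in that generality it fails for a four-element algebra (Example~\ref{ex: correction}). It holds for the prevariety generated by $\LA$, and the applications to MV-algebras and positive MV-algebras are unaffected. We do not use that theorem. Its valid form follows from Corollary~\ref{cor: compact}.

Several ingredients of our proofs come from earlier work. The framework of $\LA$-spaces, and the plan of treating congruence distributivity and interpolation separately, are taken from~\cite{AP}. Lemma~\ref{lemma: jonsson} is a variant of J\'onsson's lemma~\cite{Jonsson}, and bounding arities by counting meet irreducible congruences is the method of Clark and Davey. Infinitary alter egos of finite algebras appear in~\cite{DILM}. For algebras with a genuine near unanimity term, infinitary versions of the Baker--Pixley theorem~\cite{BakerPixley} were proved by Vaggione~\cite{Vaggione}, Kearnes and Szendrei~\cite{KearnesSzendrei}, Abbadini and P\v{r}enosil~\cite{AP}, and most recently Campercholi~\cite{Campercholi}, who applies his version to sheaf-like representations. What Theorem~\ref{thm: bp} adds is an exact term condition for interpolation on finite sets of unbounded size and on infinite sets.

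Section~\ref{sec: prelim} recalls $\LA$-spaces and sets up alter egos. In Section~\ref{sec: cd} we bound the supports of homomorphisms and deduce the CD Duality Theorem. Section~\ref{sec: bp} matches interpolation properties with term conditions. Section~\ref{sec: nu} contains the NU Duality Theorem and its converse, and Section~\ref{sec: limits} contains the examples which show that these results are sharp.

\section{\texorpdfstring{$\LA$-spaces and alter egos}{L-spaces and alter egos}} \label{sec: prelim}

This section describes the two kinds of dual object that we use. We fix a non-empty algebra $\LA$ with finitary operations and give it the discrete topology. Other algebras may be empty if the signature has no constants. Compact spaces need not be Hausdorff. For a cardinal $\kappa$, finite or infinite, $\kappa^{+}$ denotes the next cardinal.

\begin{notation}
Given $\A \leq \LA^{X}$, we write $\pi_{x}\colon \A \to \LA$ for evaluation at $x \in X$ and $\pi_{Y}\colon \A \to \LA^{Y}$ for restriction to $Y \subseteq X$. The algebra of continuous $\LA$-valued functions on a space $X$ is denoted by $\Cont(X, \LA)$. For such functions $f$ and $g$, the set $\equalizer{f}{g}$ on which they agree and its complement $\differ{f}{g}$ are clopen. If $X$ is compact, then each such function has finite range.
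\end{notation}

\subsection{Compact boundaries}

We begin with some definitions from~\cite{AP}.

\begin{definition}
An \emph{$\LA$-algebra} is a member of $\mathbb{ISP}(\LA)$. An \emph{$\LA$-space} $\X$ is a space $X$ together with an algebra $\Comp \X \leq \Cont(X, \LA)$. A morphism $\X \to \Y$ is a continuous map $\phi$ such that $g \circ \phi \in \Comp \X$ for all $g \in \Comp \Y$. An $\LA$-space $\X$ is
\begin{enumerateroman}
\item \emph{separated} if $\Comp \X$ separates points,
\item \emph{completely $\LA$-regular} if its topology is the initial topology of $\Comp \X$,
\item \emph{full} if every homomorphism $\Comp \X \to \LA$ has the form $\pi_{x}$.
\end{enumerateroman}
The \emph{spectrum} $\Spec \A$ of an $\LA$-algebra $\A$ is the closed subspace $\Hom(\A, \LA)$ of $L^{A}$, together with the algebra of the evaluations $\eta_{\A}(a)\colon h \mapsto h(a)$ for $a \in A$.
\end{definition}

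Both $\Spec$ and $\Comp$ act on morphisms by precomposition.

\begin{theorem}[{\cite[Theorem~3.16]{AP}}] \label{thm: basic}
The functors $\Spec$ and $\Comp$ are a dual equivalence between $\LA$-algebras and the $\LA$-spaces which are separated, completely $\LA$-regular and full. The natural isomorphisms are $\eta$ and $x \mapsto \pi_{x}$.
\end{theorem}

A function of finite range on a set extends continuously to the Stone--\v{C}ech compactification of that set. An algebra is therefore finitely valued if and only if it is isomorphic to $\Comp \X$ for a compact $\LA$-space $\X$~\cite[Fact~4.7]{AP}. We use this description from now on.

\begin{definition}
A \emph{boundary} of an $\LA$-space $\X$ is a set $C \subseteq X$ such that $\pi_{C}$ is injective on $\Comp \X$.
\end{definition}

\begin{fact} \label{fact: boundary}
If $\X$ has a compact boundary, then $\Comp \X$ is finitely valued. If $\A$ is finitely valued, then $\Spec \A$ has a compact boundary.
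\end{fact}

\begin{proof}
For a boundary $C$, the map $\pi_{C}$ embeds $\Comp \X$ into $\Cont(C, \LA)$. If $\A \leq \Cont(X, \LA)$ with $X$ compact, then the image of the continuous map $x \mapsto \pi_{x}$ is a compact boundary of $\Spec \A$.
\end{proof}

\subsection{Alter egos}

The following notions are those of~\cite{ClarkDavey}, except that $L$ and the arities may be infinite.

\begin{definition}
An \emph{algebraic relation} is a subalgebra of $\LA^{I}$ with $I \neq \emptyset$. An \emph{algebraic partial operation} is a homomorphism $e\colon \B \to \LA$, where $\B$ is a non-empty subalgebra of $\LA^{I}$ and $I$ may be empty. In both cases the \emph{arity} is $|I|$, and we freely reindex $I$ by a cardinal. An \emph{alter ego} $\LS$ of $\LA$ is the discrete space $L$ with a set of algebraic relations and algebraic partial operations. The alter ego with all algebraic relations of arity less than $\mu$ and all algebraic partial operations of arity less than $\lambda$ is denoted by $\LS_{\mu, \lambda}$.
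\end{definition}

Relations and partial operations are interpreted in a power $L^{S}$ coordinatewise. In particular, $e$ is defined at a tuple $(x_{i})_{i \in I}$ of points of $L^{S}$ when $(x_{i}(s))_{i \in I}$ lies in the domain of $e$ for every $s \in S$.

\begin{definition}
An \emph{$\LS$-structure} is a topologically closed set $X \subseteq L^{S}$ which is closed under the partial operations of $\LS$. Both $S$ and $X$ may be empty. A \emph{morphism} of $\LS$-structures is a continuous map which preserves the relations and the partial operations, including their domains. We call $X$ \emph{compactly generated} if it is the least $\LS$-structure in $L^{S}$ containing some compact set.
\end{definition}

Since the structure of $\LS$ is algebraic, $\D(\A) \assign \Hom(\A, \LA) \subseteq L^{A}$ is an $\LS$-structure for each $\LA$-algebra $\A$. For the same reason, the morphisms $X \to \LS$ form an algebra $\E(X) \leq \Cont(X, \LA)$ for each $\LS$-structure $X \subseteq L^{S}$. This algebra contains the coordinate functions $p_{s}\colon x \mapsto x(s)$. We obtain contravariant functors $\D$ and $\E$, natural embeddings $\eta_{\A}\colon \A \to \E\D(\A)$, and natural morphisms $\mathrm{ev}_{X}\colon X \to \D\E(X)$ given by $x \mapsto \pi_{x}$.

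\begin{definition}
An alter ego $\LS$ \emph{yields a duality} if $\eta_{\A}\colon \A \to \E\D(\A)$ is an isomorphism for every finitely valued $\A$. It \emph{yields a full duality} if $\D$, $\E$, $\eta$ and $\mathrm{ev}$ restrict to a dual equivalence between finitely valued $\LA$-algebras and compactly generated $\LS$-structures.
\end{definition}

For finite $\LA$, all $\LA$-algebras are finitely valued and all $\LS$-structures are compact. Up to the treatment of empty objects, these are then the usual notions.

\begin{definition}
A function $f \in L^{X}$ is \emph{$({<}\mu)$-interpolated} by $\A \leq \LA^{X}$ if $f|_{Y} \in \pi_{Y}[\A]$ for every $Y \subseteq X$ with $|Y| < \mu$, including $Y = \emptyset$.
\end{definition}

\begin{lemma} \label{lemma: preservation}
Consider an $\LA$-algebra $\A$, a function $\alpha\colon \Hom(\A, \LA) \to L$, and a cardinal $\mu \geq 2$.
\begin{enumerateroman}
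\item If $\alpha$ preserves all algebraic relations of arity less than $\mu$, then it is $({<}\mu)$-interpolated by $\eta_{\A}[\A]$.
\item If $\mu$ is infinite and $\alpha$ is $({<}\mu)$-interpolated by $\eta_{\A}[\A]$, then $\alpha$ preserves all algebraic relations and partial operations of arity less than $\mu$.
\end{enumerateroman}
\end{lemma}

\begin{proof}
(i): if $0 < |Y| < \mu$, then the tuple $(h)_{h \in Y}$ satisfies the algebraic relation $\pi_{Y}[\eta_{\A}[\A]]$, so $\alpha|_{Y}$ belongs to this relation. The case $Y = \emptyset$ only asks that $\A$ be non-empty. If $\A$ were empty, then $\Hom(\A, \LA)$ would be a singleton, and the previous case would put $\alpha$ in an empty relation.

(ii): each instance of preservation involves fewer than $\mu$ points. On these points $\alpha$ agrees with an evaluation, and evaluations preserve all the structure.
\end{proof}

\section{\texorpdfstring{Duality with $\LA$-spaces: congruence distributivity}{Duality with L-spaces: congruence distributivity}} \label{sec: cd}

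Fullness refers to all homomorphisms out of $\Comp \X$. In this section we use congruence distributivity to replace it by a condition on sets of points whose size is bounded in terms of $\LA$ alone.

\subsection{Supports of homomorphisms}

\begin{definition}
Let $\A \leq \LA^{X}$. A set $Y \subseteq X$ is a \emph{support} of a homomorphism $h\colon \A \to \LA$ if $\ker \pi_{Y} \subseteq \ker h$, that is, if $h = e \circ \pi_{Y}$ for a homomorphism $e\colon \pi_{Y}[\A] \to \LA$. A cardinal $\lambda \geq 2$ is a \emph{support bound} for $\LA$ if, for every compact $\LA$-space $\X$, every homomorphism $\Comp \X \to \LA$ has a support of cardinality less than $\lambda$.
\end{definition}

\begin{remark} \label{rem: support}
If $\lambda$ is a support bound and $C$ is a compact boundary of $\X$, then every homomorphism $\Comp \X \to \LA$ has a support $Y \subseteq C$ with $|Y| < \lambda$. This is because $\pi_{C}$ identifies $\Comp \X$ with a subalgebra of $\Cont(C, \LA)$.
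\end{remark}

Let $\K$ be a prevariety, that is, a class closed under $\mathbb{I}$, $\mathbb{S}$ and $\mathbb{P}$, which contains $\LA$. The congruences $\theta$ of $\A$ with $\A / \theta \in \K$ form a complete lattice $\Con_{\K} \A$ in which meets are intersections. For $\A \leq \LA^{X}$ it contains each $\ker \pi_{Y}$. Taking $\K$ to be the class of all algebras gives the ordinary congruence lattice. We call an element of a lattice \emph{meet irreducible} if it is not the meet of finitely many strictly larger elements. In particular, the top element is not meet irreducible.

\begin{lemma} \label{lemma: jonsson}
Let $\A \leq \Cont(X, \LA)$ with $X$ compact and $\Con_{\K} \A$ distributive, and let $\theta \in \Con_{\K} \A$.
\begin{enumerateroman}
\item There are congruences $\psi_{x} \supseteq \ker \pi_{x}$ of $\A$, for $x \in X$, with $\theta = \bigcap_{x \in X} \psi_{x}$.
\item If $\theta$ is meet irreducible in $\Con_{\K} \A$, then $\ker \pi_{x} \subseteq \theta$ for some $x \in X$.
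\end{enumerateroman}
\end{lemma}

\begin{proof}
For clopen $U \subseteq X$ let $\theta_{U} \assign \theta \vee \ker \pi_{U}$, computed in $\Con_{\K} \A$. By distributivity,
\begin{equation} \label{eq: cover}
\theta = \theta_{U_{1}} \cap \dots \cap \theta_{U_{n}} \quad \text{whenever } X = U_{1} \cup \dots \cup U_{n}.
\end{equation}
Let $\psi_{x}$ be the union of the $\theta_{U}$ over the clopen neighborhoods $U$ of $x$. This union is directed, so $\psi_{x}$ is a congruence, though perhaps not a member of $\Con_{\K} \A$. It contains $\theta$. It also contains $\ker \pi_{x}$, because $\equalizer{f}{g}$ is a clopen neighborhood of $x$ whenever $f(x) = g(x)$.

If a pair lies in every $\psi_{x}$, then the clopens $U$ for which it lies in $\theta_{U}$ cover $X$. By compactness and~\eqref{eq: cover} the pair lies in $\theta$. This proves (i).

If $\psi_{x} \neq \theta$ for all $x$, then the clopens $U$ with $\theta_{U} \neq \theta$ cover $X$. By compactness and~\eqref{eq: cover}, $\theta$ is then not meet irreducible. This proves (ii).
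\end{proof}

Part (ii) is the familiar compact form of J\'onsson's lemma, as in~\cite[Section~5]{AP}. Part (i) is needed because $\Con_{\K} \A$ is not known to be algebraic, so we cannot count on its having enough meet irreducible elements.

\begin{theorem}[Support bounds] \label{thm: support}
Suppose that $\Con_{\K} \A$ is distributive for every finitely valued $\LA$-algebra $\A$.
\begin{enumerateroman}
\item The cardinal $|L|^{+}$ is a support bound for $\LA$.
\item A cardinal $\lambda \geq 2$ is a support bound provided that, for each $\B \leq \LA$, the identity congruence is an intersection of fewer than $\lambda$ meet irreducible elements of $\Con_{\K} \B$.
\end{enumerateroman}
In particular, $2$ is a support bound if each subalgebra of $\LA$ with more than one element is finitely subdirectly irreducible relative to $\K$.
\end{theorem}

\begin{proof}
Let $\A \leq \Cont(X, \LA)$ with $X$ compact, let $h\colon \A \to \LA$ be a homomorphism, and put $\B \assign h[\A]$.

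(i): apply Lemma~\ref{lemma: jonsson}(i) to $\ker h$. The $\psi_{x}$ induce equivalence relations on $B$ whose intersection is equality. At most $|B|$ of them already have this intersection. Indeed, if $B$ is infinite, we choose one for each pair of distinct elements. If $B$ is finite, we choose them one at a time so that the number of classes of the intersection increases at each step. The corresponding points form a support of $h$.

(ii): the lattice $\Con_{\K} \B$ is isomorphic to the interval above $\ker h$ in $\Con_{\K} \A$. Hence $\ker h$ is an intersection of fewer than $\lambda$ meet irreducible elements of $\Con_{\K} \A$. Lemma~\ref{lemma: jonsson}(ii) supplies a point for each of them, and these points form a support.
\end{proof}

\subsection{The general CD Duality Theorem}

\begin{definition}
An $\LA$-space $\X$ is \emph{$\lambda$-closed} if for each $Y \subseteq X$ with $|Y| < \lambda$ and each homomorphism $e\colon \pi_{Y}[\Comp \X] \to \LA$ there is $x \in X$ with $\pi_{x} = e \circ \pi_{Y}$.
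\end{definition}

A \emph{partial endomorphism} of $\LA$ is a homomorphism from a subalgebra of $\LA$ into $\LA$. A non-empty separated $\LA$-space is thus $2$-closed when the partial endomorphisms act on its points.

\begin{theorem}[General CD Duality Theorem] \label{thm: cd}
Suppose that there is a prevariety $\K$ containing $\LA$ such that $\Con_{\K} \A$ is distributive for every finitely valued $\LA$-algebra $\A$. Let $\lambda$ be $|L|^{+}$ or any other support bound. Then $\Spec$ and $\Comp$ are a dual equivalence between finitely valued $\LA$-algebras and the separated, completely $\LA$-regular, $\lambda$-closed $\LA$-spaces with a compact boundary.
\end{theorem}

\begin{proof}
The cardinal $|L|^{+}$ is a support bound by Theorem~\ref{thm: support}. By Theorem~\ref{thm: basic} and Fact~\ref{fact: boundary}, the statement holds with ``full'' in place of ``$\lambda$-closed''. Every full space is $\lambda$-closed. Conversely, a $\lambda$-closed space with a compact boundary is full by Remark~\ref{rem: support}.
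\end{proof}

\subsection{Compact dual spaces}

The \emph{orbit} of $a \in L$ is the set of its images under partial endomorphisms of $\LA$.

\begin{corollary} \label{cor: compact}
In the situation of Theorem~\ref{thm: cd}, suppose that $2$ is a support bound. Then all finitely valued $\LA$-algebras have compact spectra if and only if all orbits are finite. In that case, finitely valued $\LA$-algebras are dually equivalent to compact separated $2$-closed $\LA$-spaces.
\end{corollary}

\begin{proof}
The orbit of $a$ is the range of $\eta_{\B}(a)$, where $\B$ is the subalgebra generated by $a$. It is therefore finite if $\Spec \B$ is compact.

Conversely, suppose that all orbits are finite. Let $\A \leq \Cont(X, \LA)$ with $X$ compact, $f \in A$, and $h \in \Hom(\A, \LA)$. If $X \neq \emptyset$, then $h$ has a one-point support, so $h(f)$ lies in the orbit of one of the finitely many values of $f$. If $X = \emptyset$, then $\{ h(f) \}$ is a subalgebra, so $h(f)$ lies in every orbit. Thus $\Spec \A$ is a closed subset of a product of finite sets, and is compact.

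Finally, a compact separated $\LA$-space is its own compact boundary. It is completely $\LA$-regular, since a Hausdorff topology coarser than a compact one coincides with it. Theorem~\ref{thm: cd} now gives the last claim.
\end{proof}

Suppose, as in~\cite{AP}, that $\LA$ is nontrivial, has no empty subalgebra, and has only inclusions as partial endomorphisms. Then $\LA$ has no singleton subalgebra, every $\LA$-space is $2$-closed, and all orbits are singletons. For $\K \assign \mathbb{ISP}(\LA)$ and $\B \leq \LA$, the lattice $\Con_{\K} \B$ has two elements. For this $\K$, Corollary~\ref{cor: compact} therefore gives the duality with compact separated $\LA$-spaces stated in~\cite[Theorem~5.18]{AP}. It does so for every $\K$ if the subalgebras of $\LA$ are simple, as they are for the standard MV-chain and its positive reduct. In the remaining cases that statement can fail.

\begin{example} \label{ex: correction}
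Let $\LA$ be the Boolean algebra $\{ 0, 1 \}^{2}$ with all four elements named by constants. It has a majority term, so it generates a congruence distributive variety. Its only subalgebra is $\LA$ and its only endomorphism is the identity. Nevertheless,
\[
\LA^{2} \longrightarrow \LA, \qquad \pair{\pair{a}{b}}{\pair{c}{d}} \longmapsto \pair{a}{d},
\]
is a homomorphism different from both projections. The two-point discrete $\LA$-space $\X$ with $\Comp \X = \LA^{2}$ is thus compact and separated but not full, so it is not isomorphic to a spectrum. The gap lies in the proof of~\cite[Lemma~5.13]{AP}, where simplicity relative to $\mathbb{ISP}(\LA)$ is used as simplicity relative to $\K$. Theorem~\ref{thm: cd} applies to this algebra with $\lambda = 3$.
\end{example}

\section{Interpolation and near unanimity terms} \label{sec: bp}

To pass from $\LA$-spaces to relational structures, we need to recognize the members of $\Comp \X$ by their restrictions to small sets. In this section we determine when this is possible.

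\subsection{Baker--Pixley properties}

\begin{definition}
For a cardinal $\mu \geq 3$, the algebra $\LA$ has the property $\BP(\mu)$ if, for every compact $\LA$-space $\X$, every $f \in \Cont(X, \LA)$ which is $({<}\mu)$-interpolated by $\Comp \X$ belongs to $\Comp \X$.
\end{definition}

Thus $\BP(k+1)$ is the $k$-ary Baker--Pixley property of~\cite{AP}. The next observation is what allows us to use it on spaces which are not compact.

\begin{lemma} \label{lemma: bp boundary}
Suppose that $\LA$ has $\BP(\mu)$ and that $\X$ has a compact boundary. Then every $f \in \Cont(X, \LA)$ which is $({<}\mu)$-interpolated by $\Comp \X$ belongs to $\Comp \X$.
\end{lemma}

\begin{proof}
Let $C$ be a compact boundary. By $\BP(\mu)$, some $g \in \Comp \X$ agrees with $f$ on $C$. For $x \in X$ the set $C \cup \{ x \}$ is also compact, so some $g' \in \Comp \X$ agrees with $f$ on it. Since $C$ is a boundary, $g' = g$, and hence $g(x) = f(x)$.
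\end{proof}

\subsection{Near unanimity terms indexed by hypergraphs}

A \emph{hypergraph} $H$ on a set $V$ is a family of finite subsets of $V$ with at least two elements each, called \emph{edges}. A subset of $V$ is \emph{independent} if it contains no edge. The \emph{chromatic number} $\chi(H)$ is the least cardinality of a cover of $V$ by independent sets.

\begin{definition} \label{def: H-term}
Let $H$ be a hypergraph on $V$, and let $F$ and $F_{v} \supseteq F$, for $v \in V$, be finite subsets of $L$. The associated \emph{test space} is
\[
T \assign \Bigl\{ \pair{a}{b} \in F \times \prod_{v \in V} F_{v} \Bigm| \set{v \in V}{b_{v} \neq a} \text{ is independent} \Bigr\}.
\]
A term $t$ with variables in $V$ is an \emph{$H$-near unanimity term} for these data if $t^{\LA}(b) = a$ for all $\pair{a}{b} \in T$. If $F_{v} = F$ for all $v$, we call $t$ an $H$-near unanimity term \emph{on $F$}.
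\end{definition}

Such a term overrules any independent set of dissenting variables. When $H$ is the complete graph on $n \geq 3$ vertices, we speak of an \emph{$n$-ary near unanimity term on $F$}. This means that $t^{\LA}(a, \dots, a, b, a, \dots, a) = a$ for all $a, b \in F$ and all positions of $b$. A near unanimity term of $\LA$ is one which satisfies these equations for all $a, b \in L$.

\begin{lemma} \label{lemma: test}
If $\LA$ has $\BP(\mu)$ and $\chi(H) \geq \mu$, then there is an $H$-near unanimity term for every choice of $F$ and $(F_{v})_{v \in V}$.
\end{lemma}

\begin{proof}
Since edges are finite, $T$ is closed in a product of finite sets, and so it is compact. Consider the continuous functions $f\colon \pair{a}{b} \mapsto a$ and $g_{v}\colon \pair{a}{b} \mapsto b_{v}$ on $T$. Given fewer than $\mu$ points of $T$, the associated independent sets do not cover $V$, so some $g_{v}$ agrees with $f$ at all of these points. By $\BP(\mu)$, the function $f$ lies in the subalgebra generated by the $g_{v}$. A term witnessing this is as required.
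\end{proof}

\begin{definition}
We say that $\LA$ has
\begin{enumerateroman}
\item \emph{sequential near unanimity terms} if for every chain $F_{0} \subseteq F_{1} \subseteq \cdots$ of finite subsets of $L$ there is a term $t(x_{1}, \dots, x_{n})$, for some $n \geq 1$, such that $t^{\LA}(a, \dots, a, b, a, \dots, a) = a$ whenever $a \in F_{0}$, $b$ is in position $i$, and $b \in F_{i}$;
\item \emph{chromatic near unanimity terms} if there is a cardinal $\nu$ such that, whenever $\chi(H) > \nu$, there is an $H$-near unanimity term on each finite subset of $L$;
\item \emph{local near unanimity terms} if on each finite subset of $L$ there is a near unanimity term of some arity.
\end{enumerateroman}
\end{definition}

Condition (ii) implies (iii): take $H$ to be a large complete graph, and recall that a term has only finitely many variables. The next theorem shows that (i) implies (ii). For finite $\LA$, each of the three conditions says that $\LA$ has a near unanimity term.

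\begin{theorem}[Term conditions for interpolation] \label{thm: bp}
~
\begin{enumerateroman}
\item For finite $n \geq 3$, $\LA$ has $\BP(n)$ if and only if there is an $n$-ary near unanimity term on each finite subset of $L$.
\item $\LA$ has $\BP(\aleph_{0})$ if and only if it has sequential near unanimity terms.
\item $\LA$ has $\BP(\mu)$ for some $\mu$ if and only if it has chromatic near unanimity terms.
\item If $\LA$ is locally finite and has local near unanimity terms, then it has $\BP(\nu^{+})$ for $\nu \assign |L| + \aleph_{0}$.
\end{enumerateroman}
\end{theorem}

\begin{proof}
The left-to-right implications in (i)--(iii) follow from Lemma~\ref{lemma: test}. For (i) use the complete graph on $n$ vertices, and for (ii) use the complete graph on $\{ 1, 2, \dots \}$ with $F \assign F_{0}$.

For the converse implications, let $\A \leq \Cont(X, \LA)$ with $X$ compact, let $f \in \Cont(X, \LA)$ be $({<}\mu)$-interpolated by $\A$, and suppose for a contradiction that $f \notin A$.

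(i) and (ii): here $\mu = n$ or $\mu = \aleph_{0}$. We pass to a minimal closed set, as in Ransford's proof of the Stone--Weierstrass theorem~\cite{Ransford}. Call a closed set \emph{bad} if no member of $A$ agrees with $f$ on it. The set $X$ is bad. The intersection of a non-empty chain of bad sets is bad: if it were contained in an open set $\equalizer{f}{g}$ with $g \in A$, then by compactness so would be a member of the chain. By Zorn's lemma there is a minimal bad set $C$.

Suppose that the Boolean algebra of clopen subsets of $C$ is finite with fewer than $\mu$ atoms. Choose a point in each atom, and choose $g \in A$ which agrees with $f$ at these points. Then $C \cap \equalizer{f}{g}$ is a clopen subset of $C$ which meets every atom, so it equals $C$. This is impossible. It follows that $C$ has pairwise disjoint non-empty clopen subsets $U_{1}, U_{2}, \dots$, which are $n$ in number in case (i) and form an infinite sequence in case (ii).

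By minimality, there are $g_{i} \in A$ which agree with $f$ on $C \setminus U_{i}$. Put $F_{0} \assign f[X]$ and $F_{i} \assign F_{i-1} \cup g_{i}[X]$. In case (i), let $t$ be an $n$-ary near unanimity term on $F_{n}$. In case (ii), let $t(x_{1}, \dots, x_{n})$ be the term given by the chain $(F_{i})_{i \geq 0}$. At each point of $C$ at most one $g_{i}$ differs from $f$. Hence $t^{\A}(g_{1}, \dots, g_{n})$ agrees with $f$ on $C$, a contradiction.

(iii): let $\nu$ witness that $\LA$ has chromatic near unanimity terms. We may assume that $\nu \geq |L| + \aleph_{0}$, and we take $\mu \assign \nu^{+}$. For finite $F$ with $f[X] \subseteq F \subseteq L$, let $V_{F} \assign \set{g \in A}{g[X] \subseteq F}$. We claim that for some such $F$,
\begin{equation} \label{eq: uniform}
\text{on every set of at most $\nu$ points, $f$ agrees with some member of $V_{F}$.}
\end{equation}
Otherwise we choose a counterexample $Y_{F}$ for each $F$. The union of these sets has at most $\nu$ points, and no member of $A = \bigcup_{F} V_{F}$ agrees with $f$ on it. This proves the claim.

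Fix $F$ as in~\eqref{eq: uniform}. The set $V_{F}$ is non-empty, and so is each clopen $\differ{f}{g}$ with $g \in V_{F}$, since $f \notin A$. Let $H$ be the hypergraph on $V_{F}$ whose edges are the non-empty finite sets $W$ with $\bigcap_{g \in W} \differ{f}{g} = \emptyset$. By compactness, for each independent set there is a point of $X$ at which all of its members differ from $f$. Hence $\chi(H) > \nu$ by~\eqref{eq: uniform}. Let $t$ be an $H$-near unanimity term on $F$. For each $x \in X$ the set $\set{g \in V_{F}}{g(x) \neq f(x)}$ is independent. Therefore $f = t^{\A}((g)_{g \in V_{F}}) \in A$, a contradiction.

(iv): each finite subset of $L$ lies in a non-empty finite subalgebra $\B$, which has a near unanimity term. Apply (i) and Lemma~\ref{lemma: test} with $\B$ in place of $\LA$. We obtain an $H$-near unanimity term on $B$ whenever $\chi(H)$ is infinite. The proof of (iii) now applies with $\nu = |L| + \aleph_{0}$.
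\end{proof}

Mitschke~\cite{Mitschke} proved that a near unanimity term implies congruence distributivity. The direct argument due to Fried~\cite[Lemma~1.2.12]{KaarliPixley} only needs local terms in our setting.

\begin{lemma} \label{lemma: local implies cd}
If $\LA$ has local near unanimity terms, then every finitely valued $\LA$-algebra is congruence distributive.
\end{lemma}

\begin{proof}
Let $\A \leq \Cont(X, \LA)$ with $X$ compact, let $\theta, \beta, \gamma$ be congruences of $\A$, and let $\pair{f}{g} \in \theta \cap (\beta \vee \gamma)$. Choose $f = c_{0}, \dots, c_{r} = g$ in $A$ with consecutive elements related by $\beta$ or $\gamma$. Let $t$ be an $n$-ary near unanimity term on the union of the ranges of the $c_{j}$. Put $q_{i}(y) \assign t^{\A}(g, \dots, g, y, f, \dots, f)$, with $y$ in position $i$.

Modulo $\theta$, each $q_{i}(c_{j})$ is congruent to $t^{\A}(f, \dots, f, c_{j}, f, \dots, f) = f$. Hence $q_{i}(c_{j})$ and $q_{i}(c_{j+1})$ are related by $\theta \cap \beta$ or by $\theta \cap \gamma$. Since $q_{1}(f) = f$, $q_{i}(g) = q_{i+1}(f)$ and $q_{n}(g) = g$, we conclude that $\pair{f}{g} \in (\theta \cap \beta) \vee (\theta \cap \gamma)$.
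\end{proof}

\section{Duality with alter egos: near unanimity} \label{sec: nu}

We now combine the two preceding sections. Interpolation recovers an algebra from its dual, and the bound on supports identifies the structures which occur as duals.

\subsection{The general NU Duality Theorem}

\begin{theorem}[General NU Duality Theorem] \label{thm: nu}
Let $\LA$ be a non-empty algebra with a $(k+1)$-ary near unanimity term, where $k \geq 2$, and let $\mu \assign k+1$. More generally, let $\LA$ have $\BP(\mu)$ for a cardinal $\mu \geq 3$. Then $|L|^{+}$ is a support bound, and for every support bound $\lambda$ the alter ego $\LS \assign \LS_{\mu, \lambda}$ yields a full duality. That is, $\D$ and $\E$ are a dual equivalence between finitely valued $\LA$-algebras and compactly generated $\LS$-structures.

Moreover, if $X \subseteq L^{S}$ is a compactly generated $\LS$-structure and $S \neq \emptyset$, then every morphism $X \to \LS$ is the restriction of a term function.
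\end{theorem}

\begin{proof}
A $(k+1)$-ary near unanimity term gives $\BP(k+1)$ by Theorem~\ref{thm: bp}(i). In turn, $\BP(\mu)$ gives local near unanimity terms by Theorem~\ref{thm: bp}(iii). Hence $|L|^{+}$ is a support bound by Lemma~\ref{lemma: local implies cd} and Theorem~\ref{thm: support}.

Let $\A$ be finitely valued, and let $C$ be a compact boundary of $\Spec \A$. Each $\alpha \in \E\D(\A)$ is continuous, and by Lemma~\ref{lemma: preservation} it is $({<}\mu)$-interpolated by $\eta_{\A}[\A]$. By Lemma~\ref{lemma: bp boundary}, $\alpha \in \eta_{\A}[\A]$. Thus $\eta_{\A}$ is an isomorphism.

If $\A$ is empty, then $\D(\A)$ is a singleton. Otherwise, by Remark~\ref{rem: support}, for each $h \in \D(\A)$ there are $Y \subseteq C$ and a partial operation $e$ of $\LS$ such that $h(a) = e((y(a))_{y \in Y})$ for all $a \in A$. This says that $h$ is the value of $e$ at the tuple $(y)_{y \in Y}$. In both cases $\D(\A)$ is compactly generated.

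Now let $X \subseteq L^{S}$ be an $\LS$-structure generated by a compact set $C$. The equalizer of two members of $\E(X)$ is an $\LS$-structure, so it equals $X$ if it contains $C$. Hence $C$ is a boundary of the $\LA$-space $\pair{X}{\E(X)}$, and $\E(X)$ is finitely valued.

We claim that $x \mapsto \pi_{x}$ is an isomorphism $X \to \D(\B)$ for each non-empty $\B \leq \E(X)$ which contains all the coordinate functions $p_{s}$. Let $h \in \D(\B)$. By Remark~\ref{rem: support}, $h = e \circ \pi_{Y}$ for some $Y \subseteq C$ with $|Y| < \lambda$ and some homomorphism $e\colon \pi_{Y}[\B] \to \LA$. This $e$ is a partial operation of $\LS$. It is defined at the tuple $(y)_{y \in Y}$, because
\[
(y(s))_{y \in Y} = \pi_{Y}(p_{s}) \in \pi_{Y}[\B] \quad \text{for all } s \in S.
\]
Let $x \in X$ be its value. Each $f \in B$ preserves $e$, so $f(x) = e(\pi_{Y}(f)) = h(f)$. The morphism $x \mapsto \pi_{x}$ is therefore surjective. The morphism $h \mapsto (h(p_{s}))_{s \in S}$ sends $\pi_{x}$ back to $x$, so it is an inverse. This proves the claim.

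If $\E(X)$ is non-empty, the claim for $\B \assign \E(X)$ shows that $\mathrm{ev}_{X}$ is an isomorphism. If $\E(X)$ is empty, then $S = \emptyset$ and $X \neq \emptyset$, so both $X$ and $\D\E(X)$ are $L^{\emptyset}$. This establishes the dual equivalence.

Finally, let $S \neq \emptyset$ and let $\B$ be generated by the $p_{s}$. By the claim and the surjectivity of $\eta_{\B}$, every morphism $X \to \LS$ has the form $x \mapsto \eta_{\B}(f)(\pi_{x}) = f(x)$ for some $f \in B$.
\end{proof}

\begin{remark} \label{rem: one step}
The proof shows that the $\LS$-structure generated by a compact set $C$ consists of the values of the partial operations at tuples from $C$. Neither iteration nor topological closure is needed. For finite $\LA$, Theorems~\ref{thm: support} and~\ref{thm: nu} give the strong near unanimity duality of~\cite[Section~3.3]{ClarkDavey}.
\end{remark}

\begin{example}
Let $\LA$ be a totally ordered commutative integral residuated lattice, such as $[0, 1]$ with any left-continuous t-norm. The congruences of a subalgebra correspond to its filters, so they form a chain. Since lattices have a majority term, $\LS_{3, 2}$ yields a full duality. For the standard G\"odel and product chains the orbit of $\frac{1}{2}$ is infinite, so some dual spaces are not compact.
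\end{example}

\begin{example}
Let $\LA$ be the lattice-ordered group $\R$. Its non-zero subalgebras are simple, and its partial endomorphisms are the restrictions of the multiplications by reals $r \geq 0$. Again $\LS_{3, 2}$ yields a full duality. By Remark~\ref{rem: one step}, the dual objects are the cones $\set{r x}{r \geq 0, \ x \in C}$ over non-empty compact subsets $C$ of powers of the discrete space $\R$.
\end{example}

\begin{example}
Let $\LA$ be the algebraic closure of a finite field, viewed as a unital ring. It has no near unanimity term: a polynomial which vanishes on all coordinate axes has no linear part, so it cannot restrict to the identity on the diagonal. However, $x + (z - x)(x - y)^{q-1}$ is a majority term on the subfield with $q$ elements, so $\LA$ has $\BP(3)$. All subalgebras are fields and all orbits are finite. Hence $\LS_{3, 2}$ yields a full duality with compact dual spaces.
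\end{example}

\subsection{Constrained spaces}

The partial operations are only needed to single out the dual objects. To make this visible, we restate the duality in the language of~\cite[Section~6]{AP}.

\begin{definition}
Let $k \geq 2$. Consider a space $X$ with an algebra $\A_{I} \leq \LA^{I}$ for each $I \subseteq X$ with $|I| \leq k$. Let $\CComp X$ be the algebra of all $f \in \Cont(X, \LA)$ such that $f|_{I} \in A_{I}$ for all such $I$. We call $X$ a \emph{generalized $k$-ary $\LA$-Priestley space}, with respect to a support bound $\lambda$, if
\begin{enumerateroman}
\item it has the \emph{global extension property}: $\A_{I} = \pi_{I}[\CComp X]$ for all $I$, and
\item the $\LA$-space $\pair{X}{\CComp X}$ is separated, completely $\LA$-regular and $\lambda$-closed, and has a compact boundary.
\end{enumerateroman}
A morphism from $\pair{X}{(\A_{I})_{I}}$ to $\pair{Y}{(\B_{J})_{J}}$ is a continuous map $\phi$ such that $g \circ \phi|_{I} \in A_{I}$ whenever $g \in B_{\phi[I]}$.
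\end{definition}

\begin{corollary} \label{cor: constrained}
If $\LA$ has $\BP(k+1)$, in particular if it has a $(k+1)$-ary near unanimity term, then finitely valued $\LA$-algebras are dually equivalent to generalized $k$-ary $\LA$-Priestley spaces.
\end{corollary}

\begin{proof}
Theorem~\ref{thm: cd} applies by Theorem~\ref{thm: bp}(i) and Lemma~\ref{lemma: local implies cd}. To an $\LA$-space $\X$ in its dual category, assign the constraints $\A_{I} \assign \pi_{I}[\Comp \X]$. Then $\CComp X = \Comp \X$ by Lemma~\ref{lemma: bp boundary}. Together with the global extension property, this shows that the assignment is a bijection on objects.

Let $\phi$ be a morphism of $\LA$-spaces and let $g \in B_{\phi[I]}$. Extending $g$ to some $g' \in \Comp \Y$, we get $g \circ \phi|_{I} = (g' \circ \phi)|_{I} \in A_{I}$. Conversely, if $\phi$ respects the constraints and $g' \in \Comp \Y$, then $g' \circ \phi \in \CComp X = \Comp \X$. The morphisms of the two categories are therefore the same.
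\end{proof}

\subsection{The converse}

We show in two steps that a duality forces interpolation. The first step adapts the strategy of Davey, Heindorf and McKenzie~\cite{DHM} to a large set of generators. Recall that a lattice is \emph{join semidistributive} if $\theta \vee \beta = \theta \vee \gamma$ implies $\theta \vee \beta = \theta \vee (\beta \wedge \gamma)$.

\begin{lemma} \label{lemma: duality implies local}
Let $\K$ be a prevariety containing $\LA$ such that $\Con_{\K} \A$ is join semidistributive for every finitely valued $\A$. If some alter ego yields a duality, then $\LA$ has local near unanimity terms.
\end{lemma}

\begin{proof}
Let $F \subseteq L$ be finite and non-empty. Let $\nu$ be an infinite cardinal bounding the arities in the alter ego, and let $V$ be an infinite set with $|V| > |L|^{\nu}$. Form the test space $T$ of the complete graph on $V$, with $F_{v} = F$ for all $v$. Let $f$ and $g_{v}$ be as in the proof of Lemma~\ref{lemma: test}, and let $\A \leq \Cont(T, \LA)$ be generated by the $g_{v}$. The sets $N_{v} \assign \differ{f}{g_{v}}$ are pairwise disjoint. It suffices to show that $f \in A$.

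For $h \in \Hom(\A, \LA)$, the family $(h(g_{v}))_{v \in V}$ has a repeated value. We claim that it has only one. Suppose that $h(g_{u}) = h(g_{u'})$ and $h(g_{v}) = h(g_{v'})$, with $u, u', v, v'$ distinct. Let $\theta \assign \ker h$, and let $\beta$ and $\gamma$ be the least members of $\Con_{\K} \A$ containing $\pair{g_{u}}{g_{v}}$ and $\pair{g_{u'}}{g_{v'}}$, respectively. Then $\theta \vee \beta = \theta \vee \gamma$. Functions related by $\beta$ agree outside $N_{u} \cup N_{v}$, and functions related by $\gamma$ agree outside $N_{u'} \cup N_{v'}$. Hence $\beta \cap \gamma$ is the identity relation. By join semidistributivity $\beta \subseteq \theta$, so $h(g_{u}) = h(g_{v})$, as claimed.

Let $\alpha(h)$ be this repeated value. The function $\alpha$ is continuous, since $\alpha^{-1}[\{ a \}]$ is the union of the open sets $\set{h}{h(g_{u}) = h(g_{v}) = a}$ over $u \neq v$. Given at most $\nu$ homomorphisms, the choice of $V$ yields $u \neq v$ such that each of them identifies $g_{u}$ and $g_{v}$. On these homomorphisms $\alpha$ agrees with $\eta_{\A}(g_{u})$. By Lemma~\ref{lemma: preservation}, $\alpha \in \E\D(\A)$, so $\alpha = \eta_{\A}(g)$ for some $g \in A$. Finally, $g(x) = \alpha(\pi_{x}) = f(x)$ for all $x \in T$.
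\end{proof}

In the second step we extend a function from a compact representation to the whole spectrum. As the spectrum need not be compact, the continuity of the extension requires a separate argument.

\begin{lemma} \label{lemma: duality implies bp}
Suppose that finitely valued $\LA$-algebras are congruence distributive, and let $\mu$ be an infinite regular cardinal which is a support bound. If an alter ego whose arities are all less than $\mu$ yields a duality, then $\LA$ has $\BP(\mu)$.
\end{lemma}

\begin{proof}
Let $\A \leq \Cont(X, \LA)$ with $X$ compact, and let $f \in \Cont(X, \LA)$ be $({<}\mu)$-interpolated by $\A$. We may assume that $X \neq \emptyset$. Let $\B$ be generated by $A \cup \{ f \}$. Then $\pi_{Y}[\B] = \pi_{Y}[\A]$ whenever $|Y| < \mu$.

For each $h \in \Hom(\A, \LA)$, choose a support $Y_{h}$ with $|Y_{h}| < \mu$ and write $h = e_{h} \circ \pi_{Y_{h}}$. The same formula defines an extension $\bar{h}\colon \B \to \LA$ of $h$. Put $\alpha(h) \assign \bar{h}(f)$. Then
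\begin{equation} \label{eq: alpha}
\alpha(h) = h(g) \quad \text{whenever $g \in A$ agrees with $f$ on $Y_{h}$.}
\end{equation}
Since $\mu$ is regular, a union of fewer than $\mu$ of the sets $Y_{h}$ has fewer than $\mu$ points. By~\eqref{eq: alpha}, $\alpha$ is therefore $({<}\mu)$-interpolated by $\eta_{\A}[\A]$.

We show that $\alpha$ is continuous at a given $h$. For each $x \in X$, some member of $A$ agrees with $f$ on $Y_{h} \cup \{ x \}$. By compactness and~\eqref{eq: alpha}, there are $g_{1}, \dots, g_{n} \in A$ with $h(g_{i}) = \alpha(h)$ such that the sets $U_{i} \assign \equalizer{f}{g_{i}}$ cover $X$. The homomorphisms $h'$ with $h'(g_{i}) = \alpha(h)$ for all $i$ form an open neighborhood of $h$. Take such an $h'$, and let $\theta$ be the kernel of its extension to $\B$. For each $i$ we have $\pair{f}{g_{i}} \in \ker \pi_{U_{i}}$ and $\pair{g_{i}}{g_{1}} \in \theta$. Since $\B$ is congruence distributive,
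\[
\pair{f}{g_{1}} \in \bigcap_{i=1}^{n} (\theta \vee \ker \pi_{U_{i}}) = \theta.
\]
Hence $\alpha(h') = h'(g_{1}) = \alpha(h)$.

By Lemma~\ref{lemma: preservation}, $\alpha \in \E\D(\A)$, so $\alpha = \eta_{\A}(g)$ for some $g \in A$. Given $x \in X$, apply~\eqref{eq: alpha} to $\pi_{x}$ and to a member of $A$ which agrees with $f$ on $Y_{\pi_{x}} \cup \{ x \}$. We obtain $g(x) = \alpha(\pi_{x}) = f(x)$. Thus $f = g \in A$.
\end{proof}

\begin{theorem}[NU Characterization Theorem] \label{thm: converse}
For every non-empty algebra $\LA$, the following are equivalent:
\begin{enumerateroman}
\item $\LA$ has chromatic near unanimity terms.
\item $\LA$ has $\BP(\mu)$ for some cardinal $\mu$.
\item Finitely valued $\LA$-algebras are congruence distributive, and some alter ego yields a full duality.
\item For some prevariety $\K$ containing $\LA$, the lattice $\Con_{\K} \A$ is join semidistributive for every finitely valued $\A$, and some alter ego yields a duality.
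\end{enumerateroman}
If $\LA$ is locally finite, then these conditions are also equivalent to:
\begin{enumerateroman}
\setcounter{enumi}{4}
\item Every non-empty finite subalgebra of $\LA$ has a near unanimity term.
\end{enumerateroman}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii): this is Theorem~\ref{thm: bp}(iii).

(ii) $\Rightarrow$ (iii): by (i), $\LA$ has local near unanimity terms, so Lemma~\ref{lemma: local implies cd} gives congruence distributivity. Theorem~\ref{thm: nu} gives a full duality.

(iii) $\Rightarrow$ (iv): take $\K$ to be the class of all algebras.

(iv) $\Rightarrow$ (ii): by Lemmas~\ref{lemma: duality implies local} and~\ref{lemma: local implies cd}, finitely valued algebras are congruence distributive. Choose an infinite regular cardinal $\mu$ above $|L|$ and above all arities in the alter ego. It is a support bound by Theorem~\ref{thm: support}, so Lemma~\ref{lemma: duality implies bp} applies.

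For locally finite $\LA$, condition (v) says that $\LA$ has local near unanimity terms. It follows from (i), and it implies (ii) by Theorem~\ref{thm: bp}(iv).
\end{proof}

An alter ego is \emph{finitary} if all of its arities are finite.

\begin{theorem}[NU Characterization Theorem: the finitary case] \label{thm: finitary}
Suppose that finitely valued $\LA$-algebras are congruence distributive and that $\aleph_{0}$ is a support bound. Then the following are equivalent:
\begin{enumerateroman}
\item $\LA$ has sequential near unanimity terms.
\item Some finitary alter ego yields a full duality.
\item Some finitary alter ego yields a duality.
\end{enumerateroman}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: bp}(ii), condition (i) is equivalent to $\BP(\aleph_{0})$. This property implies (ii) by Theorem~\ref{thm: nu}, and it follows from (iii) by Lemma~\ref{lemma: duality implies bp}. Clearly (ii) implies (iii).
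\end{proof}

\section{Limits of the duality} \label{sec: limits}

It remains to show that the less classical features of our results cannot be avoided. We consider in turn the arities of the partial operations, the term conditions, and the restriction to finitely valued algebras.

\subsection{The arity of the partial operations}

\begin{theorem}[Optimality of the arity bound] \label{thm: arity}
For every infinite cardinal $\kappa$ there is an algebra $\LA$ of cardinality $\kappa$ with a majority term such that no alter ego whose partial operations all have arity less than $\kappa$ yields a full duality, whatever its relations are.
\end{theorem}

\begin{proof}
Let $M$ be a chain of cardinality $\kappa$ with bounds $0$ and $1$. Let $\M$ be the lattice $M$ expanded by unary operations $u_{c}$ for $c \in M$, where $u_{c}(a) \assign 1$ if $a = c$ and $u_{c}(a) \assign 0$ otherwise. The non-empty subalgebras of $\M$ are the subsets containing $0$ and $1$. They are simple, since a congruence which identifies $a \neq b$ also identifies $u_{a}(a) = 1$ and $u_{a}(b) = 0$.

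Every partial endomorphism $e$ of $\M$ is an inclusion. Indeed, given $a$ in its domain, choose $c \notin \{ a, e(a) \}$. Then $e(1) = e(u_{0}(u_{c}(a))) = u_{0}(u_{c}(e(a))) = 1$. Hence $u_{a}(e(a)) = e(u_{a}(a)) = 1$, so $e(a) = a$.

Let $P \assign M \setminus \{ 0, 1 \}$, and let $Z \assign P \cup \{ \infty \}$ be the one-point compactification of the discrete set $P$. Consider the algebra
\[
\A \assign \set{f \in \Cont(Z, \M)}{f(p) \neq p \text{ for all } p \in P}.
\]
It has cardinality $\kappa$, and $\pi_{\infty}[A] = M$, while $\pi_{p}[A] = M \setminus \{ p \}$ for $p \in P$. By Lemma~\ref{lemma: local implies cd} and Theorem~\ref{thm: support}, $2$ is a support bound for $\M$. Every homomorphism $\A \to \M$ is therefore of the form $\pi_{z}$ with $z \in Z$.

The only endomorphism $h$ of $\A$ is the identity. Indeed, for $p \in P$ we have $\pi_{p} \circ h = \pi_{z}$ for some $z$. Then $p \notin \pi_{z}[A]$, which forces $z = p$. Thus $h(f)$ and $f$ agree on the dense set $P$ for all $f \in A$.

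Let $\LA$ be the disjoint union of $\M$ and $\A$, where each element of $M$ is placed below each element of $A$ and each $u_{c}$ acts on the two parts separately. This algebra has cardinality $\kappa$ and a lattice reduct, hence a majority term, and $\A$ is a finitely valued $\LA$-algebra.

The image of a homomorphism $h\colon \A \to \LA$ lies in one of the two parts. To see this, take $f, g \in A$ and choose $c$ outside their ranges. Then $u_{c}(f) = u_{c}(g)$, so $u_{c}(h(f)) = u_{c}(h(g))$, and $u_{c}$ preserves the parts. Consequently,
\[
\Hom(\A, \LA) = X \cup \{ \iota \}, \qquad X \assign \set{\pi_{z}}{z \in Z},
\]
where $\iota$ is the inclusion of $\A$ into $\LA$. The set $X$ consists exactly of the homomorphisms which are not injective.

Let $\LS$ be an alter ego which yields a duality and whose partial operations have arity less than $\kappa$. The set $X$ is a continuous image of $Z$, so it is compact, and hence closed in $L^{A}$. The value of a partial operation at a tuple from $X$ is a homomorphism with a support $Y \subseteq Z$ of cardinality less than $\kappa$. For $p \in P \setminus Y$, this homomorphism identifies the constant function $0$ with the characteristic function of $\{ p \}$, so it lies in $X$. Thus $X$ is a compact $\LS$-structure.

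Take $\alpha \in \E(X)$ and $z \in Z$, and put $\B \assign \pi_{z}[\A]$. The morphism $\D(\B) \to \D(\A)$ given by $e \mapsto e \circ \pi_{z}$ has its image in $X$. Since $\LS$ yields a duality, $e \mapsto \alpha(e \circ \pi_{z})$ is the evaluation at some $b \in B$. Taking $e$ to be the inclusion, we get $\alpha(\pi_{z}) = b \in \pi_{z}[A]$. The continuous function $z \mapsto \alpha(\pi_{z})$ therefore belongs to $A$.

It follows that $f \mapsto \eta_{\A}(f)|_{X}$ is an isomorphism $\A \to \E(X)$. Under this isomorphism, $\iota$ becomes a homomorphism $\E(X) \to \LA$ which is not the evaluation at any point of $X$. Hence $\mathrm{ev}_{X}$ is not surjective, and the duality is not full.
\end{proof}

\subsection{The term conditions}

By Theorem~\ref{thm: bp}, each of the following conditions on near unanimity terms implies the next: local of a fixed arity, sequential, chromatic, local. None of these implications reverses. Below, $\sigma(\bar{x})$ denotes the second largest entry of a tuple $\bar{x}$ of natural numbers, counted with multiplicity.

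\begin{example}[Sequential, but of no fixed arity]
Equip $\N$ with operations $t_{n}$ of arity $n + 3$ for $n \geq 0$, where $t_{n}(\bar{x}) \assign \sigma(\bar{x})$ if $\sigma(\bar{x}) \leq n$, and $t_{n}(\bar{x}) \assign \max \bar{x}$ otherwise. Then $t_{n}$ witnesses the sequential condition for every chain with $F_{0} \subseteq \{ 0, \dots, n \}$.

Fix $m \geq 3$. On $\{ m, m+1 \}$ the operation $t_{n}$ is $\max$ if $n < m$ and $\sigma$ if $n \geq m$. By the pigeonhole principle, $\{ m, m+1 \}^{m} \setminus \{ \langle m, \dots, m \rangle \}$ is closed under all the $t_{n}$. An $m$-ary near unanimity term on $\{ m, m+1 \}$ would produce the missing tuple from the $m$ tuples with exactly one entry $m+1$. So there is no such term.
\end{example}

\begin{example}[Chromatic, but not sequential]
Now let $t_{n}(\bar{x}) \assign \sigma(\bar{x})$ if $\max \bar{x} \leq n$, and $t_{n}(\bar{x}) \assign \max \bar{x}$ otherwise, again with arity $n + 3$. Every subset of the resulting algebra $\LA$ is a subalgebra, and $t_{n}$ is a near unanimity term on $\{ 0, \dots, n \}$. By Theorem~\ref{thm: bp}(iv), $\LA$ has $\BP(\aleph_{1})$.

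For each $m \geq 1$, the non-zero tuples in $\prod_{i=1}^{m} \{ 0, i \}$ are closed under every $t_{n}$. Indeed, among $n + 3$ such tuples, either one is non-zero in a position $i > n$, or two are non-zero in the same position $i \leq n$. An $m$-ary term witnessing the sequential condition for the chain $F_{i} \assign \{ 0, \dots, i \}$ would produce the zero tuple from the $m$ tuples with exactly one non-zero entry. So $\LA$ does not have sequential near unanimity terms.

Suppose that a congruence of a subalgebra $\B$ identifies $a < b$, and let $c < b$ be in $B$. Then it identifies $c$ and $b$. For $c \leq a$ apply $x \mapsto t_{a}(x, c, \dots, c)$, and for $c > a$ apply $x \mapsto t_{0}(x, c, c)$. Every nontrivial congruence class is thus an initial segment of $B$, so the congruences of $\B$ form a chain and $2$ is a support bound. By Theorems~\ref{thm: nu} and~\ref{thm: finitary}, $\LS_{\aleph_{1}, 2}$ yields a full duality, whereas no finitary alter ego yields a duality.
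\end{example}

\begin{example}[Local, but not chromatic] \label{ex: not chromatic}
Put $r_{1} \assign 2$, $m_{n} \assign 2^{2 r_{n} + 2}$ and $r_{n+1} \assign m_{n} r_{n}$. Let $\LA$ be $\N$ with operations $t_{n}$ of arity $m_{n}$ for $n \geq 1$, where
\[
t_{n}(\bar{x}) \assign
\begin{cases}
a & \text{if $\max \bar{x} \leq n$ and at most one entry differs from $a$,} \\
1 + \max(n, \max \bar{x}) & \text{otherwise.}
\end{cases}
\]
Then $\LA$ has local near unanimity terms, but it does not have $\BP(\mu)$ for any $\mu$. By Lemma~\ref{lemma: local implies cd} and Theorem~\ref{thm: converse}, no alter ego of $\LA$ yields a duality.
\end{example}

\begin{proof}
The operation $t_{n}$ is a near unanimity term on $\{ 0, \dots, n \}$. Given $\mu$, take $X \assign \{ 0, 1 \}^{J}$ with $|J| > 2^{\mu}$. Let $\A \leq \Cont(X, \LA)$ be generated by the functions $x \mapsto |x_{i} - x_{j}|$ for $i \neq j$ in $J$. On any set of at most $\mu$ points, two coordinates coincide. The zero function is thus $({<}\mu)$-interpolated by $\A$. To see that it is not in $A$, we prove the following for each $g \in A$, by induction on the length of a shortest term representing $g$:
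\begin{enumerate}[(a)]
\item if $N \geq 1$ and all values of $g$ are at most $N$, then $g$ depends on at most $r_{N}$ coordinates;
\item either $g$ is a generator or it takes a value greater than $1$.
\end{enumerate}
Both statements hold for generators. Otherwise $g = t_{n}(g_{1}, \dots, g_{m_{n}})$, where the $g_{i}$ have shorter terms.

Suppose that the first clause in the definition of $t_{n}$ applies at every point of $X$. Then each $g_{i}$ depends on at most $r_{n}$ coordinates, and the sets $\differ{g}{g_{i}}$ are pairwise disjoint. In the uniform product measure, two of them, with indices $i \neq j$, have total measure at most $2 / m_{n} < 2^{-2 r_{n}}$. Their union contains $\differ{g_{i}}{g_{j}}$, which depends on at most $2 r_{n}$ coordinates and must therefore be empty. The disjoint sets $\differ{g}{g_{i}}$ and $\differ{g}{g_{j}}$ are then equal, so $g = g_{i}$. This contradicts the choice of a shortest term.

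Hence the second clause applies at some point. Let $N$ be the maximum of $n$ and of all values of the $g_{i}$. Then the largest value of $g$ is $N + 1 \geq 2$, and $g$ depends on at most $m_{n} r_{N} \leq r_{N+1}$ coordinates. This proves (a) and (b).
\end{proof}

\subsection{Algebras which are not finitely valued}

Since we allow infinitary structure, one might hope to recover every algebra in $\mathbb{ISP}(\LA)$. This fails already for the standard MV-chain $[0, 1]$.

We use the following standard fact. If $X$ is a compact Hausdorff space and $\A$ is a point-separating MV-algebra of maps $X \to [0, 1]$ which are continuous for the Euclidean topology, then every homomorphism $\A \to [0, 1]$ has the form $\pi_{x}$. Indeed, every maximal ideal of $\A$ consists of the functions vanishing at some point~\cite[Section~3.4]{CDM}, and the subalgebras of $[0, 1]$ are simple and admit no homomorphisms into $[0, 1]$ except inclusions (see~\cite[Example~5.11]{AP} for the latter).

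\begin{theorem} \label{thm: mv}
Let $\LA$ be the standard MV-chain. For every alter ego of $\LA$ there is an $\LA$-algebra $\A$ such that $\eta_{\A}\colon \A \to \E\D(\A)$ is not surjective.
\end{theorem}

\begin{proof}
Let $\mu$ be an infinite cardinal above all arities in the alter ego, and let $J$ be a set of cardinality $\mu$. Let $X \subseteq [0, 1] \times [0, 1]^{J}$ consist of the origin and of the points $\pair{z}{y}$ such that, for some $n \geq 1$,
\[
z = \tfrac{1}{n}, \qquad y_{j} \in \{ 0, z^{2} \} \text{ for all } j, \qquad y_{j} = 0 \text{ for at most $n$ indices } j.
\]
This set is compact in the Euclidean product topology. Let $\A \leq \LA^{X}$ be generated by the coordinate functions $z$ and $y_{j}$. By the fact above, the points of $\D(\A)$ are the evaluations at points of $X$.

Define $\alpha\colon \D(\A) \to L$ by $\alpha(h) \assign h(z)^{2}$, the square being the usual one for real numbers. It is continuous, since it depends on one coordinate of $L^{A}$ only. At each point of $X$, we have $y_{j} = z^{2}$ for all but finitely many $j$. On any set of fewer than $\mu$ points, $\alpha$ therefore agrees with some $\eta_{\A}(y_{j})$. By Lemma~\ref{lemma: preservation}, $\alpha \in \E\D(\A)$.

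Suppose that $\alpha$ is the evaluation at a term in $z$ and in the $y_{j}$ for $j$ in a finite set $J_{0}$. Take $n \geq \max(2, |J_{0}|)$, and consider the point of $X$ with $z = 1/n$ and with $y_{j} = 0$ exactly for $j \in J_{0}$. The value of the term at this point is an integer multiple of $1/n$, whereas the value of $\alpha$ is $1/n^{2}$. This is a contradiction.
\end{proof}

\end{document}
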